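\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OP}{\Omega_{\rm P}}
\newcommand{\PHB}{P_{\rm HB}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Ullrich's Comparison Theorem\\
for the Swendsen-Wang Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ullrich compares the spectral gaps of the Swendsen-Wang and
heat-bath dynamics for the Potts model at inverse temperature $\beta$ on a
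graph of maximum degree $\Delta$. We give a proof of a few lines that uses
no auxiliary Markov chain and no estimate of transition probabilities. It
improves Ullrich's constant to $e^{-\beta\Delta}$, for any number of
colors. One application of the Cauchy-Schwarz inequality in the same setting
also gives the recent result of Blanca, Gheissari, Park and Zhang that the
comparison holds with an additional factor of the number of vertices.
\end{abstract}

\section{Introduction}

We consider two Markov chains for the $q$-state Potts model at inverse
temperature $\beta$ on a graph with $N$ vertices and maximum degree
$\Delta$. The heat-bath dynamics $\PHB$ recolors one vertex per step, while
the Swendsen-Wang dynamics $P$ recolors whole clusters. Ullrich
\cite[Th.~1]{U1} proved that their spectral gaps satisfy
\begin{equation}\label{eq:U}
\lambda(P)\;\ge\;\frac1{2q^2}\bigl(q\,e^{2\beta}\bigr)^{-4\Delta}\,
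\lambda(\PHB).
\end{equation}
His proof bounds the gap of the product $\PHB P\PHB$, estimates from both
sides how the entries of $P$ change when edges are deleted from the graph,
and then compares the product with $P$ entry by entry. The same approach
gives the constant $q^{-1}(qe^{2\beta})^{-2\Delta}$ in \cite[Th.~3.1]{U2}.

The earlier work closest to ours is that of Blanca, Caputo, Sinclair and
Vigoda \cite{BCSV}. They compare $P$ with a chain that recolors only
isolated vertices, this chain with its restrictions to blocks, and those
with heat-bath block updates. With single vertices as blocks, these three
comparisons are another route to a bound of the type \eqref{eq:U}. See
\cite{BCV,BCStV} for developments of this method and \cite{BCPSV,BCC} for
related inequalities for the entropy. Recently Blanca, Gheissari, Park and
Zhang \cite{BGPZ} proved that $\lambda(P)=\Omega(N\lambda(\PHB))$ on graphs
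of bounded degree, as had been suggested in \cite{U1}. They also proved the
analogue for modified log-Sobolev constants.

Here we show directly that
\[
\lambda(P)\;\ge\;e^{-\beta\Delta}\,\lambda(\PHB),
\]
which implies \eqref{eq:U}; see Theorem~\ref{th:main}. The idea is to toss
the coins of the Swendsen-Wang step on all edges before looking at the
colors. The Dirichlet form of $P$ at a function $f$ then becomes the mean
squared distance from $f$ to a random function $f_\omega$. With probability
at least $e^{-\beta\Delta}$, this function ignores the color of a given
vertex $v$. But among all functions that ignore this color, the closest one
to $f$ is its heat-bath average at $v$.

The ingredients are known. Writing the Dirichlet form of a two-step Gibbs
sampler as a mean squared error is classical, see Liu, Wong and Kong
\cite{LWK}. Using the same coins for all colorings is a standard coupling,
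see e.g.\ \cite{BCV}. Isolating a vertex is the basic device of both
\cite{U1} and \cite{BCSV}. Our contribution is the observation that, once
the coins are fixed, a single orthogonal projection replaces all the
intermediate chains.

Section~\ref{sec:ext} is not needed for \eqref{eq:U}. There we use the same
random function to obtain the factor $N$ (Theorem~\ref{th:N}) and to allow
one vertex of large degree, as in \cite[Th.~1$'$]{U1}
(Theorem~\ref{th:pin}). Up to the value of the constant,
Theorem~\ref{th:N} is due to \cite{BGPZ}. We quote their result from the
introduction of that preprint and have not compared their proof or their
constant with ours. None of the results above is used in our proofs.

\section{Preliminaries}

This section contains the definitions, mostly in the notation of \cite{U1},
and the standard facts that we need.

\subsection{The models}

Let $G=(V,E)$ be a finite simple graph with $N\ge1$ vertices and maximum
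degree $\Delta$. Let $q\ge2$ be an integer, $\beta\ge0$ and
$p=1-e^{-\beta}$. For a coloring $\sigma\in\OP:=\{1,\dots,q\}^V$, let
$E(\sigma)$ be the set of edges whose endpoints have the same color. For
$A\subset E$, let $C(A)$ be the number of connected components of $(V,A)$.
The \emph{Potts measure} and the \emph{random-cluster measure} are
\[
\pi(\sigma)\;=\;\frac1Z\,e^{\beta\abs{E(\sigma)}},
\qquad
\mu(A)\;=\;\frac1Z\,(e^\beta-1)^{\abs A}\,q^{C(A)},
\]
where $Z=\sum_\sigma e^{\beta\abs{E(\sigma)}}$ and $0^0=1$.

\subsection{The heat-bath dynamics}

Let $H_v$ be the transition matrix that redraws the color of $v\in V$ from
$\pi$, conditioned on all other colors. The \emph{heat-bath dynamics} does
this at a uniformly chosen vertex, that is,
\[
\PHB\;=\;\frac1N\sum_{v\in V}H_v .
\]

\subsection{The Swendsen-Wang algorithm}

From a coloring $\sigma$, the \emph{Swendsen-Wang dynamics} \cite{SW} forms
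a set $A$ by keeping the edges of $E(\sigma)$ independently with probability
$p$. It then gives the components of $(V,A)$ independent uniform colors.
Thus $P=TT^*$, where
\begin{align*}
T(\sigma,A)&\;=\;p^{\abs A}(1-p)^{\abs{E(\sigma)}-\abs A}\,
  \ind\bigl(A\subset E(\sigma)\bigr),\\
T^*(A,\sigma)&\;=\;q^{-C(A)}\,\ind\bigl(A\subset E(\sigma)\bigr).
\end{align*}
These stochastic matrices satisfy the relation of Edwards and Sokal
\cite{ES},
\begin{equation}\label{eq:ES}
\pi(\sigma)\,T(\sigma,A)\;=\;\mu(A)\,T^*(A,\sigma),
\end{equation}
because both sides equal
$Z^{-1}(e^\beta-1)^{\abs A}\,\ind(A\subset E(\sigma))$. Summing over
$\sigma$ gives $\pi T=\mu$.

\subsection{Spectral gap}

A matrix $R$ acts on functions by $Rf(x)=\sum_yR(x,y)f(y)$. For
$f,g\colon\OP\to\R$ put $\ip fg=\sum_\sigma\pi(\sigma)f(\sigma)g(\sigma)$
and $\norm f^2=\ip ff$. Let $R$ be a transition matrix that is reversible
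with respect to $\pi$, i.e.\ self-adjoint, with eigenvalues
$1=\xi_0\ge\xi_1\ge\cdots$. Its \emph{spectral gap} is
$\lambda(R)=1-\max_{i\ge1}\abs{\xi_i}$, and its \emph{Dirichlet form} is
$\EE_R(f)=\ip f{(I-R)f}$. By Rayleigh's principle,
\begin{equation}\label{eq:gap}
\lambda(R)\;\le\;1-\xi_1\;=\;
\min\bigl\{\EE_R(f):\ \ip f1=0,\ \norm f=1\bigr\},
\end{equation}
with equality if $R$ is positive semidefinite.

Both of our chains are positive semidefinite. For $P$ this follows from
\eqref{eq:ES}, which gives
\begin{equation}\label{eq:P}
\ip f{Pg}\;=\;\sum_{A\subset E}\mu(A)\;T^*f(A)\;T^*g(A).
\end{equation}
For $\PHB$, note that $H_v$ is a conditional expectation. Hence it is the
orthogonal projection onto the functions that do not depend on $\sigma(v)$.
The complementary orthogonal projection $D_v:=I-H_v$ maps these functions to
zero, and
\begin{equation}\label{eq:HB}
\EE_{\PHB}(f)\;=\;\frac1N\sum_{v\in V}\norm{D_vf}^2 .
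\end{equation}

\section{Main result}

The comparison holds for each vertex and each function separately.

\begin{theorem}\label{th:main}
For all $v\in V$ and $f\colon\OP\to\R$,
\begin{equation}\label{eq:local}
\EE_P(f)\;\ge\;e^{-\beta\deg(v)}\,\norm{D_vf}^2 .
\end{equation}
Consequently,
\[
\lambda(P)\;\ge\;e^{-\beta\Delta}\,\lambda(\PHB).
\]
\end{theorem}

The constant in \eqref{eq:U} is smaller than $e^{-8\beta\Delta}$, so
Theorem~\ref{th:main} implies \eqref{eq:U} for all $G$, $q$ and $\beta$. It
also covers other update rules, such as the Metropolis rule.

\begin{corollary}
Let $R=\frac1N\sum_vR_v$, where each transition matrix $R_v$ is reversible
with respect to $\pi$ and changes only the color of $v$. Then
$\lambda(P)\ge\frac12e^{-\beta\Delta}\lambda(R)$.
\end{corollary}

\begin{proof}
The operator $I-R_v$ is self-adjoint, has norm at most $2$ and maps $H_vf$
to zero. Hence, by \eqref{eq:local},
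\[
\EE_{R_v}(f)\;=\;\EE_{R_v}(D_vf)\;\le\;2\norm{D_vf}^2
\;\le\;2e^{\beta\Delta}\,\EE_P(f).
\]
Average over $v$ and apply \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\omega$ be a random set that contains each edge of $G$ independently
with probability $p$, and let $\Ex$ denote the expectation over $\omega$.
Let $J_v$ be the event that $\omega$ contains no edge at $v$. Its
probability is $e^{-\beta\deg(v)}$. For $f\colon\OP\to\R$ define
\[
f_\omega(\sigma)\;:=\;(T^*f)\bigl(\omega\cap E(\sigma)\bigr),
\qquad\sigma\in\OP .
\]

\begin{lemma}\label{lem:f}
We have $\Ex f_\omega=Pf$ and $\Ex\norm{f_\omega}^2=\ip f{Pf}$. On the event
$J_v$ we have $D_vf_\omega=0$.
\end{lemma}

\begin{proof}
For fixed $\sigma$, the set $\omega\cap E(\sigma)$ has law
$T(\sigma,\cdot)$, so $\Ex f_\omega=TT^*f$. If $\sigma$ is drawn from $\pi$
independently of $\omega$, this set has law $\pi T=\mu$, so the second
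identity is \eqref{eq:P} with $g=f$. Finally, if $\omega$ has no edge at
$v$, then $\omega\cap E(\sigma)$ does not depend on $\sigma(v)$, and neither
does $f_\omega(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:f},
\[
\Ex\norm{f-f_\omega}^2\;=\;\norm f^2-2\ip f{Pf}+\ip f{Pf}\;=\;\EE_P(f).
\]
Since $D_v$ is an orthogonal projection and $D_vf_\omega=0$ on $J_v$,
\[
\Ex\norm{f-f_\omega}^2
\;\ge\;\Ex\Bigl[\ind(J_v)\,\norm{D_v(f-f_\omega)}^2\Bigr]
\;=\;e^{-\beta\deg(v)}\,\norm{D_vf}^2 .
\]
This is \eqref{eq:local}. Averaging over $v$ and using \eqref{eq:HB} gives
$\EE_P(f)\ge e^{-\beta\Delta}\EE_{\PHB}(f)$, and the bound on the gap
follows from \eqref{eq:gap}.
\end{proof}

\section{Two extensions}\label{sec:ext}

The proof above uses one isolated vertex at a time. We now use all of them
at once.

\subsection{The additional factor \texorpdfstring{$N$}{N}}

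The following is an explicit form of the gap comparison of \cite{BGPZ}.

\begin{theorem}\label{th:N}
For all $G$, $q$ and $\beta$,
\[
\lambda(P)\;\ge\;\frac{N}{2e^{\beta\Delta}-1}\;\lambda(\PHB).
\]
\end{theorem}

At $\beta=0$ both sides equal $1$. The proof rests on the fact that $J_u$
and $J_v$ are independent unless $u$ and $v$ are equal or adjacent.

\begin{lemma}\label{lem:sum}
Let $W\subset V$ consist of vertices of degree at most $d$, and put
$K=2(e^{\beta d}-1)$. If $Pf=\xi f$ and $\norm f=1$, then
$S:=\sum_{v\in W}\norm{D_vf}^2$ satisfies
\[
\xi\,S\;\le\;K\,(1-\xi).
\]
\end{lemma}

\begin{proof}
The random variables $X_v=e^{\beta\deg(v)}\ind(J_v)$, $v\in W$, have mean
$1$ and covariances
\[
c_{uv}\;=\;\begin{cases}
e^{\beta\deg(v)}-1&\text{if }u=v,\\
e^\beta-1&\text{if }\{u,v\}\in E,\\
0&\text{otherwise.}
\end{cases}
\]
These are nonnegative, and $\sum_{u\in W}c_{uv}\le K$ because
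$d(e^\beta-1)\le e^{\beta d}-1$. So the random function
$h_\omega=\sum_{v\in W}(1-X_v)D_vf$ satisfies $\Ex h_\omega=0$ and
\[
\Ex\norm{h_\omega}^2\;=\sum_{u,v\in W}c_{uv}\ip{D_uf}{D_vf}
\;\le\sum_{u,v\in W}c_{uv}\,\frac{\norm{D_uf}^2+\norm{D_vf}^2}2
\;\le\;KS .
\]
By Lemma~\ref{lem:f} we have
$X_v\ip{D_vf}{f_\omega}=X_v\ip f{D_vf_\omega}=0$ for every $\omega$.
Therefore
\[
\Ex\ip{h_\omega}{f_\omega-\xi f}\;=\;\Ex\ip{h_\omega}{f_\omega}
\;=\;\sum_{v\in W}\ip{D_vf}{Pf}\;=\;\xi S .
\]
The same lemma gives $\Ex\norm{f_\omega-\xi f}^2=\xi(1-\xi)$. By the
Cauchy-Schwarz inequality, $(\xi S)^2\le KS\,\xi(1-\xi)$. Recall that
$0\le\xi\le1$. If $\xi S>0$ we divide by it, and otherwise the claim is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:N}]
Put $\gamma=N\lambda(\PHB)$. Take a function $g$ of mean $0$ and norm $1$
that depends only on the color of one vertex $v$. Then \eqref{eq:gap} and
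\eqref{eq:HB} give $\gamma\le\norm{D_vg}^2\le1$.

Now let $f$ be an eigenfunction of $P$ with mean $0$, norm $1$ and
eigenvalue $\xi=1-\lambda(P)$. Apply Lemma~\ref{lem:sum} with $W=V$ and
$d=\Delta$. By \eqref{eq:gap} and \eqref{eq:HB} we have $\gamma\le S$, and
so
\begin{equation}\label{eq:end}
\gamma\;=\;\xi\gamma+(1-\xi)\gamma\;\le\;\xi S+(1-\xi)
\;\le\;(K+1)\,\lambda(P).
\end{equation}
Since $K+1=2e^{\beta\Delta}-1$, this is the assertion.
\end{proof}

\subsection{One vertex of large degree}

Let $N\ge2$, and fix a vertex $w$ and a color $k$. Put
$\Lambda=\{\sigma\in\OP:\sigma(w)=k\}$, and let $P_\Lambda$ be the
restriction of $\frac1{N-1}\sum_{v\ne w}H_v$ to $\Lambda$. This is the
heat-bath dynamics for $\pi(\cdot\mid\Lambda)$. Formulas \eqref{eq:gap} and
\eqref{eq:HB} hold for it with $\pi(\cdot\mid\Lambda)$, $V\setminus\{w\}$
and $N-1$ in place of $\pi$, $V$ and $N$.

\begin{theorem}\label{th:pin}
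With $\widetilde\Delta=\max_{v\ne w}\deg(v)$,
\[
\lambda(P)\;\ge\;\frac{N-1}{2e^{\beta\widetilde\Delta}-1}\;
\lambda(P_\Lambda).
\]
\end{theorem}

\begin{proof}
Put $\gamma=(N-1)\lambda(P_\Lambda)$. As before, a test function of one
color shows that $\gamma\le1$. We may therefore assume that
$\xi=1-\lambda(P)$ is positive. Choose $f$ as in the previous proof. Then
$f=\xi^{-1}Pf$ depends on $\sigma$ only through $E(\sigma)$, so it is
invariant under permutations of the colors. Since $\pi$ is invariant too, so
is each $D_vf$.

The conditional mean of an invariant function given $\sigma(w)=k$ does not
depend on $k$, and hence equals its mean under $\pi$. We apply this to $f$,
$f^2$ and $(D_vf)^2$. It shows that, under $\pi(\cdot\mid\Lambda)$, the
function $f$ has mean $0$, norm $1$ and Dirichlet form
$\EE_{P_\Lambda}(f)=S/(N-1)$, where $S=\sum_{v\ne w}\norm{D_vf}^2$. Thus
$\gamma\le S$. Lemma~\ref{lem:sum} with $W=V\setminus\{w\}$ and
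$d=\widetilde\Delta$ now gives \eqref{eq:end} again.
\end{proof}

\begin{remark}
Theorem~1$'$ of \cite{U1} states that
$\lambda(P)\ge\frac1{2q^2}(qe^{2\beta})^{-4\widetilde\Delta}
\lambda(P_\Lambda^2)$. Since $\lambda(P_\Lambda^2)\le2\lambda(P_\Lambda)$,
Theorem~\ref{th:pin} gives this with the larger constant
$\frac{N-1}4e^{-\beta\widetilde\Delta}$.
\end{remark}

\end{document}
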